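# CMV matrices without quasi-definiteness: nine diagonals in the Hermitian case, thirteen in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantero, Moral and Velázquez showed that the monic orthogonal polynomials of a quasi-definite Hermitian functional on the unit circle are the characteristic polynomials of the truncations of one five-diagonal matrix. We remove both hypotheses. Thirteen diagonals suffice for every functional, however many consecutive Toeplitz minors vanish. Nine suffice for every Hermitian functional, and eleven if the basis is required to be orthogonal. All three numbers are optimal in the senses specified below.

## 1. Results

Let $\Lambda=\mathbb C[z,z^{-1}]$. A *window* is a subspace $\Lambda_{a,b}=\operatorname{span}(z^a,\dots,z^b)$. For a linear functional $L$ on $\Lambda$ put
$$c_j=L(z^j),\qquad \langle f,g\rangle=L\big(f(z)\bar g(1/z)\big),\qquad \Delta_n=\det(c_{j-i})_{0\le i,j<n},\qquad\Delta_0=1.$$
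Multiplication by $z$ preserves this form. We write $f\perp X$, or $f\in X^\perp$, if $\langle f,g\rangle=0$ for all $g\in X$. A polynomial of degree $n$ is *orthogonal* if it lies in $\Lambda_{0,n-1}^\perp$.

The index $n$ is *normal* if $\Delta_n\ne0$. Equivalently, there is exactly one monic orthogonal polynomial of degree $n$, denoted $\phi_n$. The functional is *quasi-definite* if all indices are normal, and *Hermitian* if $c_{-j}=\bar c_j$.

For a matrix $F=(F_{ij})_{i,j\ge1}$, let $F_n$ be its leading $n\times n$ submatrix. We say that $F$ *represents* $L$ if, for every normal $n\geq1$:

* **(R1)** $\det(z-F_n)=\phi_n(z)$;
* **(R2)** if $c_0\neq0$, then $(F_n^{\,j})_{11}=c_j/c_0$ for $0\le j<n$.

### Previous results

For quasi-definite Hermitian $L$, Cantero, Moral and Velázquez [1, Theorem 3.1] proved (R1) for a five-diagonal matrix of multiplication by $z$, now called the CMV matrix. They also showed that the eigenvalues of $F_n$ have geometric multiplicity one, and gave the eigenvectors. The CMV matrix satisfies (R2) as well. In the unitary case it appeared earlier in work of Bunse-Gerstner–Elsner and Watkins (see [3]), and five diagonals are optimal there [2].

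The construction has been extended to other orderings of the monomials [4], non-Hermitian functionals [5], matrix measures [3, 6] and multiple orthogonality [7]. These extensions assume positivity or nonvanishing of the leading (block) minors.

When Toeplitz minors vanish, recurrences that jump between normal indices are known [8, 9]. The degrees of their coefficients grow with the length of the jump. Similarly, generalized Jacobi matrices on the real line contain companion blocks as large as the jump [10]. To my knowledge, no representation with bandwidth independent of the jumps was known.

### New results

**Theorem 1.** For every linear functional $L$ on $\Lambda$ there is a basis $(\chi_i)_{i\ge1}$ of $\Lambda$ whose multiplication matrix, defined by $z\chi_i=\sum_jF_{ij}\chi_j$, represents $L$ and satisfies
$$F_{ij}=0\qquad(|i-j|>6).$$
For every normal $n\ge1$, the vectors $\chi_1,\dots,\chi_n$ span a window $\Lambda_{a,a+n-1}$. Every eigenvalue $\lambda$ of $F_n$ has geometric multiplicity one, with eigenvector $\big((z^{-a}\chi_i)(\lambda)\big)_{i=1}^n$.

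**Theorem 2.** If $L$ is Hermitian, the basis in Theorem 1 can be chosen so that:

1. $F_{ij}=0$ for $|i-j|>4$.
2. The Gram matrix $J=(\langle\chi_i,\chi_j\rangle)$ is a direct sum of blocks $(\pm1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, followed by zeros after the last normal index if there is one. Moreover $FJF^*=J$.
3. Whenever a monic orthogonal polynomial of degree $N$ exists, whether or not $N$ is normal, $\det(z-F_N)$ is one.
4. If $L$ is quasi-definite and $c_0=1$, then $F$ is the five-diagonal matrix of [1].

There is also a basis as in Theorem 1 with diagonal Gram matrix and $F_{ij}=0$ for $|i-j|>5$.

Call $F$ *$(p,q)$-banded*, where $p,q\ge1$, if $F_{ij}=0$ unless $-q\le j-i\le p$.

**Theorem 3.**

1. If $1/p+1/q>1/3$, some functional is represented by no $(p,q)$-banded matrix.
2. If $1/p+1/q>1/2$, some Hermitian functional is represented by no $(p,q)$-banded matrix.
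3. Let $c_{\pm2}=1$ and all other $c_j=0$, so that $4$ is normal. If a basis of $\Lambda$ has diagonal Gram matrix, its first four vectors span a window, and its multiplication matrix is $(p,q)$-banded, then $p+q\ge10$.

Since $1/p+1/q\ge4/(p+q)$, the numbers thirteen, nine and eleven cannot be lowered. Parts 1 and 2 concern arbitrary matrices and assume no basis. They use (R2), and I do not claim them for matrices satisfying only (R1).

The constructions fold a companion matrix into a narrow band. This idea comes from Fiedler's pentadiagonal companion matrix [11] and its generalizations [12]. The additional difficulty here is that four prescribed vectors, which couple a block to its neighbours, must lie at the correct ends of the block.

Throughout, $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

## 2. Windows and gaps

The facts in this section belong to the classical theory of singular Toeplitz matrices (cf. [8, 9]). We prove them in the form needed.

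Let $V=\Lambda_{a,b}$ have normal dimension $n$. Then $\Lambda=V\oplus V^\perp$. Let $P$ be the projection onto $V$, and let $\tau(g)$ be the coefficient of $z^b$ in $g\in V$. Define $x\in V$ by $\langle x,z^u\rangle=\delta_{ua}$ for $a\le u\le b$, with $x=0$ if $n=0$. Then
$$zg=Pzg+\tau(g)z^a\phi_n\qquad(g\in V),\tag{1}$$
$$Pzh=\langle h,z^{a-1}\rangle x\qquad(h\in V^\perp).\tag{2}$$
The first identity holds because $z^a\phi_n\in V^\perp$. The second follows by pairing with $z^a,\dots,z^b$.

**Lemma 4.** If $n\geq1$ is normal and $n-1$ or $n+1$ is not, then $\phi_n(0)\ne0$.

*Proof.* Put $\Delta_n^\pm=\det(c_{j-i\pm1})_{0\le i,j<n}$. The Desnanot–Jacobi identity gives $\Delta_n^2-\Delta_n^+\Delta_n^-=\Delta_{n+1}\Delta_{n-1}=0$. By Cramer's rule, $\phi_n(0)=(-1)^n\Delta_n^+/\Delta_n\ne0$. ∎

Suppose now that $n\ge0$ is normal and $n+1$ is not. Take $V=\Lambda_{0,n-1}$ and put
$$e=\phi_n/\phi_n(0),\qquad e_t=z^te\quad(t\in\mathbb Z).$$
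Both extreme coefficients of $e$ are nonzero, so
$$\Lambda_{-i,n+j}=V\oplus\operatorname{span}(e_t:-i\le t\le j)\qquad(i\ge0,\ j\ge-1).\tag{3}$$
Also $e\perp\Lambda_{0,n}$, because $\langle\phi_n,z^n\rangle=\Delta_{n+1}/\Delta_n=0$. Let $r,s$ be the least positive integers, or $\infty$ if there are none, such that
$$\langle e,z^{n+r}\rangle\ne0,\qquad \gamma:=\langle e,z^{-s}\rangle\ne0.$$
When both are finite, we have
$$e_t\perp\Lambda_{t-s+1,\,t+n+r-1},\qquad e_t\in V^\perp\ \ (-r\le t<s),\qquad Pe_s=\gamma x.\tag{4}$$

**Lemma 5.** The next normal index after $n$ is $n+r+s$. If $r+s=\infty$, there is none.

*Proof.* The vector $e$ belongs to, and is orthogonal to, every window between $\Lambda_{0,n}$ and $\Lambda_{1-s,n+r-1}$. So no index strictly between $n$ and $n+r+s$ is normal.

Let $r,s$ be finite. By (3), an element of $\Lambda_{-r,n+s-1}$ has the form $g+\sum_{t=-r}^{s-1}a_te_t$ with $g\in V$. Suppose it is orthogonal to this window. Then $g=0$ by (4). Pairing with $z^{-1},\dots,z^{-r}$ gives successively $a_{s-1}=\dots=a_{s-r}=0$. Pairing with $z^n,\dots,z^{n+s-1}$ gives successively $a_{-r}=\dots=a_{s-r-1}=0$. ∎

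## 3. The inductive scheme

We begin with $n=0$. Suppose $\chi_1,\dots,\chi_n$ is a basis of a window $V$ of normal dimension $n$. During a step we may assume $V=\Lambda_{0,n-1}$, by multiplying by a power of $z$ and undoing this afterwards.

If there is a next normal index $n'$, we choose a window $V'\supset V$ of dimension $n'$ and append a basis of $W=V'\cap V^\perp$. The step is *regular* if $n'=n+1$ and *singular* otherwise. The symbols $P',\tau',x'$ refer to $V'$. If $c_0\ne0$, the first step takes $\chi_1$ constant.

If there is no next normal index, the *final step* appends $e_0,e_{-1},e_1,e_{-2},\dots$. By (3), this completes a basis of $\Lambda$.

Every singular step below enlarges the window at both ends, and consecutive regular steps alternate between the ends. Thus we also obtain a basis of $\Lambda$ when there is no final step.

**Lemma 6.** Any basis obtained in this way has all the properties in Theorem 1, except possibly the bandwidth.

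*Proof.* Let $n\geq1$ be normal, with window $V=\Lambda_{a,b}$. Then $F_n$ is the matrix of $A=Pz|_V$. Without a final step, this holds because $\chi_j\in V^\perp$ for $j>n$. With a final step, (1) shows that the only vector from that step which can occur in $z\chi_i$, $i\le n$, is its first vector. That vector also lies in $V^\perp$.

By (1), the map $g\mapsto z^{-a}g$ identifies $A$ with multiplication by $z$ on $\mathbb C[z]/(\phi_n)$. This proves (R1) and geometric multiplicity one. The polynomials $p_i=z^{-a}\chi_i$ satisfy
$$zp_i=\sum_{j\le n}F_{ij}p_j+\tau(\chi_i)\phi_n.$$
Evaluation at a zero of $\phi_n$ gives the stated eigenvector. It is nonzero because $1\in\operatorname{span}(p_1,\dots,p_n)$.

If $c_0\ne0$, then $a\le0\le b$ and $\chi_2,\dots,\chi_n\perp1$. Write $0\le j<n$ as $j_1+j_2$ with $0\le j_1\le b$ and $0\le j_2\le-a$. Since $\langle Ag,z^u\rangle=\langle g,z^{u-1}\rangle$ for $a\le u\le b$,
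$$c_0(F_n^{\,j})_{11}=\langle A^j1,1\rangle=\langle z^{j_1},z^{-j_2}\rangle=c_j.\qquad∎$$

Call $\chi_i\to\chi_j$ an *edge* of *length* $|i-j|$ if $F_{ij}\ne0$. The edges among the first $n'$ vectors can be read from $P'z$, so it suffices to bound the new edges in each step.

Say that the basis of $V$ has *type* $(\alpha,\beta)$ if $\tau$ vanishes on all but its last $\alpha$ vectors and $x$ is a combination of its last $\beta$ vectors. These are upper bounds. The empty basis has every type, and a one-element basis has type $(1,1)$.

The definitions, together with (1) and (2), give the following.

* A regular step *up*, $V'=\Lambda_{a,b+1}$, produces type $(1,\beta+1)$, because $\tau'|_V=0$ and $Px'=x$.
* A regular step *down*, $V'=\Lambda_{a-1,b}$, produces type $(\alpha+1,1)$, because $\tau'|_V=\tau$ and $Px'=0$.
* New edges have length at most $\max(\alpha,\beta)$ in a regular step, and at most $\max(\alpha,2)$ in the final step.

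## 4. Proof of Theorem 1

### 4.1. Folding a cycle

For an integer $K$, write $K^-=\min(0,K)$ and $K^+=\max(0,K)$.

**Lemma 7.** Let $r,s\ge1$ and $m=r+s$. There are an integer $K$ with $-r<K<s$ and a bijection $\pi:\mathbb Z/m\mathbb Z\to\{1,\dots,m\}$ such that:

(a) $|\pi(t+1)-\pi(t)|\le6$ for all $t$.

(b) $\pi(0),\pi(s-1)\le3$ and $\pi(K),\pi(K+r-1)\ge m-2$.

(c) For each $1\le i\le m$ there is an integer $t_i$ with
$$K^-\le t_i+1-i\le K^+\le t_i<K^-+m,\qquad|\pi(t_i)-\pi(t_i+1-i)|\le6.$$

*Proof.* If $(K,\pi)$ works for $(r,s)$, then $-K$ and $t\mapsto m+1-\pi(t+K)$ work for $(s,r)$. So assume $r\le s$. We first obtain (a) and (b), with $K\ge0$ and $\pi(m-1)\le7$.

It suffices to assign distinct integers to the times $t\bmod m$, with consecutive differences at most $6$ in absolute value, and let $\pi(t)$ be their ranks.

A *fold* of a finite arithmetic progression visits alternate terms in one direction and the remaining terms on the way back. Its steps are at most twice the common difference. When there are at least two terms, its endpoints may be chosen to be the two smallest terms or the two largest.

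**Case $r=1$.** At times $-1,0,\dots,m-2$, follow a fold of $1,\dots,m$ from $1$ to $2$. Let $K\in[0,m-2]$ be the time at which it visits $m$.

**Case $2\le r\le s<2r$.** Put $H=\lceil r/2\rceil$ and $K=s-H$.

* At times $K,\dots,K+r-1$, follow the fold of $3,6,\dots,3r$ from $3r-3$ to $3r$. It visits $3$ at time $K+H-1=s-1$.
* At the $H$ times $K+r,\dots,m-1$, use $3r-1,3r-7,\dots$, ending at $2$ or $5$.
* At times $0,\dots,K-1$, use in increasing order $K$ unused positive integers below $3r-3$, including all those congruent to $1$ modulo $6$.

The last choice is possible because there are $2r-1-H\ge K$ unused positive integers below $3r-3$, of which $r-H\le K$ are congruent to $1$ modulo $6$. Time $0$ receives $1$, and the three largest integers used are $3r-3,3r-1,3r$.

**Case $r\ge2$, $s\ge2r$.** Put $H=s-r\ge r$ and $K=\lceil H/2\rceil$. Then $\{6K,\,6(H-K)+3\}=\{3H,\,3H+3\}$.

* At times $0,\dots,K$, use $0,6,\dots,6K$.
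* At the next $r-2$ times, follow a fold of the first $r-2$ terms of $3H+2,3H-1,\dots$, starting and ending at the large end.
* At times $K+r-1,\dots,s-1$, use $6(H-K)+3,\dots,9,3$.
* At times $s,\dots,m-1$, follow the fold of $1,4,\dots,3r-2$ from $4$ to $1$.

The three smallest integers used are $0,1,3$, and at most two exceed $3H$.

In all three cases (a), (b) and $\pi(m-1)\le7$ hold. To prove (c), fix $i$ and consider
$$D(u)=\pi(u+i-1)-\pi(u),\qquad\max(0,K-i+1)\le u\le\min(K,m-i).$$
This interval is nonempty. At its left endpoint, $u=0$ or $u+i-1=K$, so $D\ge-2$. At its right endpoint, $u=K$ or $u+i-1=m-1$, so $D\le6$. Consecutive values of $D$ differ by at most $12$. Hence the first $u$ with $D(u)\le6$ has $|D(u)|\le6$. Take $t_i=u+i-1$. ∎

### 4.2. The singular step

Use the notation of Section 2, with $m=r+s<\infty$. Let $\omega$ be a nonzero multiple of $z^{-r}\phi_{n+m}$. Then
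$$z^{t-s}\omega\perp\Lambda_{t-m,\,t+n-1}.\tag{5}$$
In particular $z^{t-s}\omega\in V^\perp$ for $0\le t\le m$. By (3), (4) and $P\omega=0$, we can normalize $\omega$ so that
$$\omega=e_s+\sum_{i=1}^m d_ie_{s-i}-\gamma x.$$
Here $d_m\ne0$, by Lemma 4 applied to $n+m$.

Take $K,\pi,t_i$ from Lemma 7 and set $V'=\Lambda_{K-s,\,K+n+r-1}$. This enlarges $V$ at both ends. For $K^-\le t\le K^-+m$ define
$$u_t=e_t+\sum_{i:\,t_i<t}d_ie_{t-i},\qquad v_t=\sum_{i:\,t_i\ge t}d_ie_{t-i},$$
$$y_t=u_t-[t\ge s]\,\gamma z^{t-s}x-[t\ge K+r]\,z^{t-s}\omega.$$
By (c), $u_t$ involves only $e_j$ with $K^-\le j\le t$, and $v_t$ involves only $e_j$ with $t-m\le j<K^+$. Also
$$z^{t-s}\omega=u_t+v_t-\gamma z^{t-s}x.\tag{6}$$
We have $y_t=e_t$ for $K^-\le t\le K^+$, and $y_{K^-+m}=0$.

We claim that the $y_t$ with $K^-\le t<K^-+m$ form a basis of $W$.

First, they lie in $V^\perp$. The last term of $y_t$ does so by (5). If $t<s$, then $u_t\in V^\perp$ by (4). If $t\ge s$, the first two terms sum to $z^{t-s}\omega-v_t$, which lies in $V^\perp$ by (4) and (5).

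Next, for $0\le t<K+r$, the vector $y_t$ lies in $\Lambda_{K^-,n+t}$ and has a nonzero coefficient at $z^{n+t}$. Thus the $y_t$ with $t<K+r$ extend a basis of $V$ to a basis of $\Lambda_{K^-,K+n+r-1}$.

For the remaining $t$, (6) gives
$$y_t=[t<s]\,\gamma z^{t-s}x-v_t\in\Lambda_{t-m,\,n+K^+-1}.$$
Condition (c) forces $t_m=K^-+m-1$, so the coefficient of $z^{t-m}$ here is $-d_m\ne0$. These exponents run through $K-s,\dots,K^--1$, which proves the claim.

Put $\chi_{n+\pi(t)}=y_t$. Directly from the definitions,
$$zy_t=y_{t+1}-\sum_{i:\,t_i=t}d_i\,y_{t+1-i}+[t=s-1]\,\gamma x+[t=K+r-1]\,z^{K+r-s}\omega.\tag{7}$$
The last term lies in $V'^\perp$ by (5). By (a) and (c), edges inside $W$ therefore have length at most $6$.

Edges from $W$ to $V$ start at $y_{s-1}$ and end at vectors occurring in $x$. By (1), edges from $V$ to $W$ start at vectors with $\tau\ne0$ and end at $y_0=e_0$. If $V$ has type $(4,4)$, these edges have length at most $6$ by (b).

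Finally, (4) gives $x'=e_K/\gamma=y_K/\gamma$. The only basis vector with $\tau'\ne0$ is $y_{K+r-1}$. By (b), $V'$ has type $(3,3)$.

Alternate up and down in every run of regular steps. Starting from type $(3,3)$, all resulting bases have type $(4,4)$. Thus every edge has length at most $6$, and Lemma 6 completes the proof. ∎

## 5. Proof of Theorem 2

Let $L$ be Hermitian, and suppose $n$ is normal but $n+1$ is not. The reversal $g^*(z)=z^n\bar g(1/z)$ satisfies $\langle f^*,g^*\rangle=\overline{\langle f,g\rangle}$. Hence $e^*\perp\Lambda_{0,n}$, so $e^*$ is a multiple of $e$. It follows that $r=s=:l$.

If $l=\infty$, all vectors of the final step are orthogonal to $\Lambda$. Assume now $l<\infty$.

### 5.1. A hyperbolic basis of $W$

Put $\gamma_j=\langle e_j,e\rangle$. By (4), $\gamma_j=0$ for $|j|<l$ and $\gamma_l=\gamma$. Define $d_1,\dots,d_l$ anew by
$$\sum_{j=1}^l d_j\gamma_{j+i}=\delta_{i0}\qquad(|i|<l).\tag{8}$$
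The equations with $i<0$ are automatic. The others form a nonsingular triangular system, with $d_l=1/\gamma$. Put $d_0=0$, $d_{-j}=-\bar d_j$, and $d_j=0$ for $|j|>l$. Set
$$\rho=\langle x,x\rangle,\qquad\xi=x-\tfrac{\rho}{2}e,\qquad h=\sum_{j=1}^l d_je_j-\xi.$$
By (4) and (8),
$$\langle\xi,e_t\rangle=0,\qquad\langle h,e_t\rangle=\delta_{t0}\qquad(|t|<l).\tag{9}$$
We claim that
$$z^th\in V^\perp,\qquad\langle h,z^th\rangle=d_t\qquad(0\le t<l).\tag{10}$$

First, $Ph=d_l\gamma x-x=0$. Suppose $z^th\in V^\perp$ and $t+1<l$. Since $e_{-1}-z^{-1}\in V$, (2) and (9) give $Pz^{t+1}h=\langle h,e_{-t-1}\rangle x=0$. This proves the first assertion. Consequently
$$\langle h,z^th\rangle=\sum_{j=1}^l d_j\langle e_{j-t},h\rangle+\tfrac\rho2\langle e_{-t},h\rangle.$$
For $t\ge1$ this equals $d_t$. For $t=0$ it equals $d_l\langle e_l,h\rangle+\rho/2$, which vanishes because $\langle e_l,h\rangle=-\gamma\rho+\gamma\rho/2$. This proves (10).

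Choose $\kappa\in\{0,-1\}$, taking $\kappa=-1$ if $l=1$. The choice for $l\geq2$ is made in Section 5.2. Let $I$ be the set of the first $l$ terms of
$$0,-1,1,-2,2,\dots\quad(\kappa=0),\qquad -1,0,-2,1,-3,\dots\quad(\kappa=-1).\tag{11}$$
Two distinct integers are neighbours in this sequence exactly when their sum is $\kappa$ or $\kappa-1$. Write $I=\{\mu,\dots,\nu\}$ and $k=\nu+1=\mu+l$. Then
$$-l\le\mu\le-1,\qquad0\le k<l,\qquad\mu+\nu\in\{\kappa-1,\kappa\}.$$
The last selected term is $\nu$ if $\mu+\nu=\kappa$, and is $\mu$ otherwise.

Define
$$g_t=\sum_{j>t}d_{j-t}e_j-[t\ge0]z^t\xi,\qquad f_t=\sum_{j\ge\kappa-t}d_{j-t}e_j-[t\ge0]z^t\xi.\tag{12}$$
For $t\in I$, (4) and (10) show that $g_t\in V^\perp$. By (9), $\langle g_t,e_j\rangle=\delta_{tj}$ whenever $|t-j|<l$. Furthermore,
$$\langle g_t,g_u\rangle=d_{u-t}\qquad(t\le u,\ \ t,u\in I).$$
For $t\ge0$ this is (10). For $t<0$ and $t<u$, expand $g_t$ in the $e_j$. For $t=u<0$, use that the form vanishes on the span of any $l$ consecutive $e_j$.

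For $t\in I$, the restriction on $\mu+\nu$ gives
$$f_t-g_t=\sum_{j\in I}\big([j+t\ge\kappa]-[j>t]\big)d_{j-t}e_j.$$
Hence $f_t\in V^\perp$ and $\langle f_t,f_t\rangle=0$. For $t<u$ in $I$,
$$\langle f_t,f_u\rangle=[t+u\ge\kappa]\,(d_{u-t}+\bar d_{t-u})=0.$$
We have proved
$$\langle e_t,e_u\rangle=\langle f_t,f_u\rangle=0,\qquad\langle f_t,e_u\rangle=\delta_{tu}\qquad(t,u\in I).\tag{13}$$

Take $V'=\Lambda_{\mu,n+l+\nu}$. It has dimension $n+2l$ and enlarges $V$ at both ends. For $t\in I$ we have $e_t\in\Lambda_{t,n+t}$ and $f_t\in\Lambda_{\mu,n+l+t}$. By (13), these $2l$ vectors form a basis of $W$. Append them in pairs $(e_t,f_t)$, in the order (11).

### 5.2. The edges

Only $f_\nu$ has $\tau'\ne0$. By (4) and (12),
$$x'=e_k/\gamma=f_\mu-[\mu+\nu=\kappa]\,d_{l-1}e_\nu.\tag{14}$$
For $t\in I$, we have $ze_t=e_{t+1}$, and (12) gives
$$zf_t=f_{t+1}-d_{\kappa-2t-1}e_{\kappa-t}-d_{\kappa-2t-2}e_{\kappa-t-1}+[t=-1]\big(x-\tfrac\rho2e_0\big).\tag{15}$$

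Three vectors with indices outside $I$ can occur in these formulas. The vector $e_k$ is given by (14). The vector $e_{\mu-1}$ occurs only with coefficient $d_{-l-1}=0$. The third is $f_k=z^kw$, where
$$w=h-\sum_{j=1}^l\bar d_je_{-j}.$$
We have $w\in V^\perp$. By (9) and the conjugate of (8), also $w\perp e_t$ for $|t|<l$. Thus (3) gives $f_k\perp\Lambda_{\mu+1,n+l+\nu}$, so $P'f_k$ is a multiple of $x'$.

It follows that every edge inside $W$ is of one of two kinds:

* It is $e_t\to e_{t+1}$ or $f_t\to f_{t+1}$, and has length at most $4$.
* It lies within one pair or joins neighbouring pairs, and has length at most $3$.

Edges from $V$ to $W$ start at vectors with $\tau\ne0$. They end at $e_0$ if $l\ge2$, and at $f_{-1}=e_0/\gamma$ if $l=1$. Edges from $W$ to $V$ start at $f_{-1}$ and end at vectors occurring in $x$.

We keep the basis in type $\mathsf A=(3,1)$ or $\mathsf B=(1,3)$. Label the empty basis, and the one-element basis when $c_0\neq0$, as type $\mathsf A$. A regular step goes up from $\mathsf A$, producing $\mathsf B$, and down from $\mathsf B$, producing $\mathsf A$. Regular and final steps create edges of length at most $3$.

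In a singular step choose $\kappa$ as follows.

| Situation | $\kappa$ | Index receiving edges from $V$ | Index of $f_{-1}$ |
|---|---|---|---|
| $l\ge2$, type $\mathsf A$ | $0$ | $n+1$ | $n+4$ |
| $l\ge2$, type $\mathsf B$ | $-1$ | $n+3$ | $n+2$ |
| $l=1$ | $-1$ | $n+2$ | $n+2$ |

All edges between $V$ and $W$ then have length at most $4$, and those of length $4$ have $f_{-1}$ as an endpoint.

By (14) and the position of $f_\nu$, the new basis has type $\mathsf B$ if $\mu+\nu=\kappa$, and type $\mathsf A$ otherwise. This closes the induction and proves part 1.

### 5.3. The remaining assertions

In a regular step, take $\chi_{n+1}$ to be a positive multiple of $z^a\phi_n$ (up) or $z^{a-1}\phi_n^*$ (down), normalized by $\langle\chi_{n+1},\chi_{n+1}\rangle=\pm1$. Together with (13), this gives the asserted Gram matrix. The identity $FJF^*=J$ expresses $\langle zf,zg\rangle=\langle f,g\rangle$. This proves part 2.

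In the quasi-definite case we obtain the normalized sequence $1,\phi_1,z^{-1}\phi_2^*,z^{-1}\phi_3,\dots$. This is the basis of [1, Definition 2.2], which proves part 4.

For part 3, let $N$ be non-normal and let $n$ be the preceding normal index. Then $n<N<n+2l$, where $l=\infty$ is allowed.

If $N\ge n+l$, then $e_{N-n-l}$ belongs to and is orthogonal to $\Lambda_{0,N-1}$, but is not orthogonal to $z^N$. So no monic orthogonal polynomial of degree $N$ exists.

If $N<n+l$, every monic multiple of $\phi_n$ of degree $N$ is orthogonal, by the definition of $l$. Divide $\chi_1,\dots,\chi_N$ into three groups: the new $f$'s, the basis of $V$, and the new $e$'s. In a singular step, the only edge from a new $e$ to another group is $e_\nu\to f_\mu$. One of its endpoints lies in the last pair, beyond index $N$. In a final step there is no such edge. Edges leaving $V$ end at $e_0$.

Thus $F_N$ is permutation-similar to a block triangular matrix with $F_n$ as a diagonal block. Hence $\phi_n$ divides $\det(z-F_N)$, which proves part 3.

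Finally, replace each pair $(e_t,f_t)$ by $(e_t\pm f_t)/\sqrt2$. The Gram matrix becomes diagonal, and Lemma 6 still applies. Each new edge arises from an old one by moving endpoints within their pairs, so edges of length at most $3$ give length at most $5$. Every old edge of length $4$ has an $e$ as its earlier endpoint or an $f$ as its later endpoint. That endpoint cannot move outward, so these edges also give length at most $5$. ∎

## 6. Proof of Theorem 3

### 6.1. Parts 1 and 2

Take $g=3$ for part 1 and $g=2$ for part 2. For an integer $S\ge2$ put $N=gS$ and $R=N-S$, and define
$$c_j=1+[j=S]+[j=-R].$$
This functional is Hermitian when $g=2$.

For $f=\sum_{j=0}^{N-1}a_jz^j$ and $0\le i<N$,
$$\langle f,z^i\rangle=f(1)+a_{(i+S)\bmod N}.$$
Put $\Sigma=1+z+\dots+z^{N-1}$. The formula shows that $N$ is normal. It also shows that there is exactly one monic orthogonal polynomial of degree $N-1$, namely
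$$\phi_{N-1}=\Sigma-(N+1)z^{S-1}.$$
So $N-1$ is normal too. Since $c_{N-i}=c_{-i}$ for $0\le i<N$, we have $\phi_N=z^N-1$.

Suppose that a $(p,q)$-banded matrix $F$ represents $L$. Let $\psi_n$ be the $(1,1)$ cofactor of $z-F_n$. For normal $n$, conditions (R1), (R2) and the expansion of $(z-F_n)^{-1}$ at infinity identify $\psi_n$ as the polynomial part of
$$\phi_n\sum_{j\ge0}c_jz^{-j-1}=\phi_n\Big(\frac1{z-1}+z^{-S-1}\Big).$$
Therefore
$$\psi_N=\Sigma+z^{R-1},\qquad\psi_{N-1}=\frac{\phi_{N-1}+z^{R-1}}{z-1}.$$

Put $A=F_N$ and $G=\operatorname{adj}(z-A)$. By the Desnanot–Jacobi identity,
$$G_{1N}G_{N1}=\psi_N\phi_{N-1}-\psi_{N-1}\phi_N=-(N+1)z^{N-2}.$$
Both factors on the left are therefore monomials.

By Cayley–Hamilton, $A^N=1$, so $G=\sum_{j=0}^{N-1}A^jz^{N-1-j}$. Hence there are an integer $a$ and nonzero constants $C_1,C_2$ such that, for all $j\in\mathbb Z$,
$$(A^j)_{1N}=C_1[j\equiv a],\qquad(A^j)_{N1}=C_2[j\equiv-a],\qquad(A^j)_{11}=1+[j\equiv S].\tag{16}$$
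Here and below, $\equiv$ denotes congruence modulo $N$.

Let $\delta_1,\delta_N$ be the first and last coordinate columns. By (16), the matrices $(\delta_1^TA^{i+j}\delta_N)$ and $(\delta_N^TA^{i+j}\delta_1)$, with $0\le i,j<N$, are nonzero multiples of permutation matrices. So the rows $\delta_1^TA^j$ span the row space $\mathbb C^N$, and the columns $A^j\delta_1$ span the column space. Testing against these vectors with (16) gives
$$C_1(A-1)\delta_1=A^d(A-1)\delta_N\ne0\qquad(d\equiv a-S),\tag{17}$$
$$C_2\,\delta_1^T(A-1)A^d=\delta_N^T(A-1)\ne0\qquad(d\equiv a+S).\tag{18}$$

Put $M=N-1-p-q$. We claim that every $d$ congruent to $a$, $a-S$ or $a+S$ satisfies
$$dp\ge M\ \text{ if }d\ge0,\qquad|d|q\ge M\ \text{ if }d<0.\tag{19}$$
For $d\equiv a$, this follows from (16), since $A^j$ is $(jp,jq)$-banded for $j\ge0$.

In the other two cases, move a negative power of $A$ to the opposite side of (17) or (18) if necessary. The supports of the two sides must intersect. In both identities this requires
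$$N-1\le q+(d+1)p\quad(d\ge0),\qquad N-1\le p+(|d|+1)q\quad(d<0).$$
This proves (19).

Since $g\in\{2,3\}$, the three residue classes comprise all integers congruent to $a$ modulo $S$. Choose such a $d$ in $[0,S)$ and apply (19) to $d$ and $d-S$. Adding the results gives
$$S\ge(gS-1-p-q)\Big(\frac1p+\frac1q\Big).$$
If $1/p+1/q>1/g$, this fails for large $S$. ∎

### 6.2. Part 3

The form is nondegenerate on $\Lambda$, since $f\perp\Lambda$ means $(z^2+z^{-2})f=0$. Thus all diagonal Gram entries are nonzero, and the support of $y$ in the given basis is $\{i:\langle\chi_i,y\rangle\ne0\}$.

After multiplying the basis by a power of $z$, we may assume that its first four vectors span $V=\Lambda_{0,3}$. Then
$$x=z^2,\qquad\tau(g)=\langle g,z\rangle,\qquad u:=\phi_4=z^4-1,\qquad v:=z^{-1}-z^3\in V^\perp.$$
By (1) and (2),
$$p\ge\max\operatorname{supp}u-\min\operatorname{supp}z,\qquad q\ge\max\operatorname{supp}v-\min\operatorname{supp}z^2.$$

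The form vanishes identically on each of the planes $\operatorname{span}(z,z^2)\subset V$ and $\operatorname{span}(u,v)\subset V^\perp$. For a nondegenerate diagonal form, a nonzero null vector involves at least two coordinates, and a totally null plane involves at least four. Hence
$$\min\operatorname{supp}z+\min\operatorname{supp}z^2\le1+3,\qquad\max\operatorname{supp}u+\max\operatorname{supp}v\ge6+8.$$
It follows that $p+q\ge10$. ∎
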